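\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\artanh}{artanh}

\title{The light asymptotic limit of $\mathcal{N}=1$ superconformal blocks\\
for any number of Ramond fields and any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The light asymptotic limit, $c\to\infty$ at fixed conformal weights, is derived for $\mathcal{N}=1$ superconformal blocks with any number of Neveu-Schwarz and Ramond fields, in any channel and at any genus. In the Ramond sector this limit was known for four points on the sphere, through a conjectural duality with gauge theory. Here only the Ward identities are used. A Ramond module of weight $\Delta$ turns into a Fock space times an $sl(2)$ module of weight $\Delta+3/16$. A suitably normalized block behaves as $c^{-f/2}$, where the integer $f$ is read off from its graph, and its leading coefficient is built from global blocks and from free field amplitudes that do not depend on the weights. On the sphere with $2n$ Ramond fields these amplitudes are found in closed form, as Pfaffians of integrals on a hyperelliptic curve of genus $n-1$. The known blocks with four Ramond fields are recovered, and a factor missing from the known block with two Ramond fields is supplied.
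\end{abstract}

\section{Introduction}

Correlation functions of a two dimensional conformal field theory (CFT) are assembled from conformal blocks, which are fixed by the symmetry algebra alone \cite{BPZ}. For $\mathcal{N}=1$ super Liouville field theory (SLFT) \cite{Polyakov} the algebra is generated by the stress tensor and a supercurrent. Its fields belong either to the Neveu-Schwarz (NS) sector or to the Ramond (R) sector. General blocks are not known in closed form, so their limits are an important source of explicit information. In the light asymptotic limit the central charge $c$ goes to infinity and all conformal weights stay finite.

For the Virasoro algebra this limit is well understood. On the sphere one gets a global $sl(2)$ block \cite{Zam}. At higher genus the global block is multiplied by a vacuum factor \cite{AGR,CCY}. Light blocks of Toda theories were computed in \cite{FR,PPS,PP}. In the NS sector of SLFT the picture is the same, with $osp(1|2)$ in place of $sl(2)$ \cite{HJSNS,VB,AB,BG}.

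The Ramond sector is different, because the modes $G_{\pm1/2}$ are absent and the zero mode $G_0$ grows as $\sqrt c$. To my knowledge the only explicit light blocks in this sector are the four point blocks on the sphere found by H.~Poghosyan \cite{P}. They were extracted from instanton sums on $\mathbb{R}^4/\mathbb{Z}_2$ by the AGT type relation proposed in \cite{BBB,BM}. Some of them contain complete elliptic integrals, and the algebraic meaning of the Ramond light limit was left open in \cite{P}. Light Ramond fields were also left open in the Wilson line approach of \cite{HU}. Recently Christian, Wang, Yin and Zhang \cite{CWYZ} gave a numerical algorithm for the series expansion of superconformal blocks at any genus. They point out that Ramond blocks have no large $c$ limit at higher genus.

In this paper the leading large $c$ behaviour of all these blocks is determined directly from the algebra. The divergence just mentioned is removed by changing the normalization of one type of vertex. After that a block is of order $c^{-f/2}$, where $f\ge0$ is given by a parity rule, and we compute the coefficient (theorem \ref{thm1}). On the sphere the answer is evaluated in closed form for any number of fields (theorem \ref{thm2}). The elliptic integrals of \cite{P} are the genus one case of a Pfaffian of hyperelliptic periods.

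Several ideas are borrowed. The contraction of the algebra and the splitting into vacuum and global factors follow the bosonic and NS analyses \cite{AGR,CCY,AB}. The operator $\oint\psi$ used below is the $b\to0$ limit of the screening charge of the supersymmetric Coulomb gas \cite{BKT}. Chiral Ising correlators and their Pfaffian form are classical \cite{BPZ,MR,AS}, and we rederive the version we need. The insertion \eqref{W} has the form of a first order $osp(1|2)$ Wilson line, as in \cite{HU}.

Section \ref{sec2} fixes the conventions and recalls the definition of the blocks. Section \ref{sec3} describes the limit of the modules and of the vertex operators. The two theorems are stated in section \ref{sec4}, and section \ref{sec5} contains examples and the comparison with \cite{P}. Proofs are given in appendices \ref{appA}--\ref{appD}, and the four point calculation in appendix \ref{appE}.

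\section{Known facts on $\mathcal{N}=1$ superconformal blocks}
\label{sec2}

The generators obey
\begin{align}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac{c}{12}m(m^2-1)\delta_{m+n},\qquad
[L_m,G_r]=\left(\tfrac m2-r\right)G_{m+r},\nonumber\\
\{G_r,G_s\}&=2L_{r+s}+\tfrac c3\left(r^2-\tfrac14\right)\delta_{r+s},
\end{align}
with $r\in\mathbb{Z}+\frac12$ in the NS sector and $r\in\mathbb{Z}$ in the R sector. We put
\begin{equation}
c=3/\hbar^2
\end{equation}
and expand at $\hbar=0$ with all weights fixed. We assume that $2\Delta\notin\mathbb{Z}_{\le0}$ for NS weights and $2\Delta+\frac38\notin\mathbb{Z}_{\le0}$ for R weights. In SLFT one has $c=\frac32+3(b+b^{-1})^2$ and takes momenta $\alpha=b\eta$. Then $\hbar=b+O(b^3)$, and up to $O(b^2)$ the weights are $\Delta^{NS}=\eta/2$ and $\Delta^R=\eta/2+1/16$. Such $O(\hbar^2)$ shifts of the weights do not affect the arguments below.

In an NS Verma module let $\nu^0$ be the highest weight vector and $\nu^1=G_{-1/2}\nu^0$. An R Verma module has two ground states $w^0,w^1$ with
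\begin{equation}
G_0w^s=\hbar^{-1}\lambda\,w^{1-s},\qquad
\lambda=-\frac{i}{2\sqrt2}\sqrt{1-8\hbar^2\Delta}\,.
\label{lambda}
\end{equation}
Upper indices are fermion parities, and all tensor products are graded. An R module has an odd operator $J$ that commutes with $L_m$, anticommutes with $G_r$ and satisfies $Jw^s=i(-1)^sw^{1-s}$. Every module carries an even bilinear form defined by
\begin{equation}
(L_mu,u')=(u,L_{-m}u'),\quad (G_ru,u')=i(-1)^{|u|}(u,G_{-r}u'),\quad
(\nu^0,\nu^0)=(w^0,w^0)=1.
\label{form}
\end{equation}

\subsection{Vertex operators}

Place modules $M_1,M_2,M_3$ at the points $x>0$, $0$ and $\infty$. Either all three are NS or exactly two are R. We speak of NNN and RRN vertices. Put $\delta_i=0$ for NS and $\delta_i=\frac12$ for R, and
\begin{equation}
\Sp=(z-x)^{\delta_1}z^{\delta_2}\,\mathbb{C}[z,z^{-1},(z-x)^{-1}].
\end{equation}
All square roots are the principal ones in the upper half plane. For $\xi\in\Sp$, the operator $G^{(i)}[\xi]$ on $M_i$ is obtained by expanding $\xi$ at the $i$th point and replacing $(z-x)^{r+1/2}$ or $z^{r+1/2}$ by $G_r$. In the same way a vector field $\upsilon\in\mathbb{C}[z,z^{-1},(z-x)^{-1}]$ gives $T^{(i)}[\upsilon]$, with $z^{m+1}\to L_m$. For operators $O^{(i)}$ on the three legs and a map $\Y$ from $M_1\otimes M_2$ to the completion of $M_3$, write
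\begin{equation}
[O,\Y\}=O^{(3)}\Y-(-1)^{|O||\Y|}\,\Y\,(O^{(1)}+O^{(2)}).
\end{equation}
A vertex operator is a solution of the Ward identities
\begin{equation}
[T[\upsilon],\Y\}=0,\qquad [G[\xi],\Y\}=0 .
\label{ward}
\end{equation}
It depends on $x$ by $\Y(x)=x^{L_0}\Y(1)(x^{-L_0}\otimes x^{-L_0})$. Normalizations refer to $x=1$.

We use the following standard facts \cite{HJSNS,HJSR,Such}. For an NNN vertex there is one solution $\Y^p$ of each parity $p=0,1$. We normalize it by $\Y^p(\nu^p\otimes\nu^0)=\nu^0+\dots$. For an RRN vertex there are four solutions, labelled by the four matrix elements with $\nu^0$ on the NS leg and ground states on the R legs.

Since $J$ maps solutions to solutions, we can impose
\begin{equation}
\Y\,(J^{(1)}-iJ^{(2)})=0\quad\text{if $M_3$ is NS},\qquad
J\Y=(-1)^{|\Y|}\Y J\quad\text{if $M_3$ is R}.
\label{Jcond}
\end{equation}
It is enough to do so on the four basic matrix elements. This leaves one solution $\Y^p$ of each parity, and the other two are obtained by composing with $J$. We normalize $\Y^p$ so that
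\begin{equation}
\text{its matrix element with $\nu^p$ on the NS leg and $w^0$ on both R legs equals $1$.}
\label{norm}
\end{equation}
For $p=1$ this differs from the customary normalization, which uses $\nu^0$, by a factor of order $\hbar$; see \eqref{zero}.

\subsection{Conformal blocks}

A block $\F$ is attached to a connected trivalent graph whose edges carry Verma modules. Each vertex $v$ carries an operator $\Y^{p_v}(1)$. Each external leg carries one of the states $\nu^j$, $w^s$. On an internal edge $e$ we insert $q_e^{L_0}$, possibly $(-1)^F$ according to the spin structure, and possibly $J$ if the edge is R. Its two ends are then contracted, directly or by the form \eqref{form} or its inverse. The result is a formal series in the plumbing parameters $q_e$, and all expansions in $\hbar$ are meant coefficient by coefficient. Because $J$ is allowed, these blocks span all blocks of the given channel.

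By a \emph{parity component} of $\F$ we mean the part in which every half-edge carries states of a prescribed parity, compatible with all vertices and edges. A tree has at most one such component.

\section{Modules and vertex operators in the light asymptotic limit}
\label{sec3}

\subsection{The modules}

The rescaled generators $t_m=\hbar L_m$ and $g_r=\hbar G_r$ obey
\begin{align}
[t_m,t_n]&=\tfrac14m(m^2-1)\delta_{m+n}+\hbar(m-n)t_{m+n},\qquad
[t_m,g_r]=\hbar\left(\tfrac m2-r\right)g_{m+r},\nonumber\\
\{g_r,g_s\}&=\left(r^2-\tfrac14\right)\delta_{r+s}+2\hbar\,t_{r+s}.
\label{resc}
\end{align}
As a basis we take ordered monomials in $t_{-m}$ ($m\ge2$) and $g_{-r}$ ($r\ge1$) applied to $L_{-1}^k\nu^j$ or $L_{-1}^kw^s$. The operators $t_m$, $g_r$, $L_{0,\pm1}$ and, in the NS sector, $G_{\pm1/2}$ close with coefficients regular at $\hbar=0$. Their matrices in this basis are therefore regular too. At $\hbar=0$ we have $t_{0,\pm1}=g_{\pm1/2}=0$, and the other $t_m$ and $g_r$ are free oscillators. We call them graviton and gravitino modes and denote their Fock space by $F=F_t\otimes F_g$. In the R sector $F_g$ contains both ground states.

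\begin{lemma}\label{lem1}
At $\hbar=0$ a Verma module of weight $\Delta$ becomes $F\otimes V$, with the global generators acting on both factors. The form \eqref{form} becomes the product of the forms on the factors and is nondegenerate.
\begin{itemize}
\item In the R sector $V$ is the $sl(2)$ Verma module of weight
\begin{equation}
h=\Delta+\tfrac{3}{16},
\end{equation}
and the ground states of $F$ have weight $-3/16$.
\item In the NS sector $V$ is the $osp(1|2)$ Verma module of weight $\Delta$. Let $P$ be the fermion parity of the factor $V$. After a level preserving change of basis of the form $1+O(\hbar)$, the $P$-odd part of $g_{\pm1/2}$ is $\hbar\,(1\otimes G_{\pm1/2})+O(\hbar^2)$. The $P$-odd parts of the other $g_r$, of all $t_m$, and of the form are $O(\hbar^2)$.
\end{itemize}
\end{lemma}

The proof is in appendix \ref{appA}. Thus a light Ramond field is an $sl(2)$ primary multiplied by a twist field of the gravitino. In the R sector we set $P=1$.

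\subsection{The vertex operators}

The limit of $\Y^p$ is made of three ingredients.

\paragraph{The graviton vertex.} This is the vertex operator $\T$ of the generalized free field $t(z)=\sum t_mz^{-m-2}$, computed by Wick's theorem. It satisfies $\T(|0\rangle\otimes u)=u$.

\paragraph{The global vertex.} For $sl(2)$ highest weight vectors $e_i$ of weights $h_i$,
\begin{equation}
\V(x)(e_1\otimes e_2)=x^{h_3-h_1-h_2}\sum_{k\ge0}
\frac{(h_3+h_1-h_2)_k}{k!\,(2h_3)_k}\,(xL_{-1})^ke_3 .
\label{sl2}
\end{equation}
The operator $L_{-1}$ acts on the first argument as $\partial_x$ and on the second as $L_{-1}-\partial_x$. An NS space $V$ is the sum of the two $sl(2)$ modules generated by $\nu^0$ and $\nu^1$. For an RRN vertex, $\V^p$ equals \eqref{sl2} on the module of $\nu^p$ and vanishes on the other one. For an NNN vertex, $\V^p$ is the $osp(1|2)$ vertex operator. It is the sum of the maps \eqref{sl2} for $\nu^i\otimes\nu^j\to\nu^k$ with coefficients $C^k_{ij}$. The identities \eqref{ward} with $\xi=1$ and $\xi=z$ give
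\begin{align}
p=0:&\quad C^0_{00}=1,\quad C^0_{11}=\Delta_3-\Delta_1-\Delta_2,\quad
C^1_{10}=1-C^1_{01}=\frac{\Delta_3+\Delta_1-\Delta_2}{2\Delta_3},\nonumber\\
p=1:&\quad C^0_{10}=-C^0_{01}=1,\quad C^1_{00}=-\frac1{2\Delta_3},\quad
C^1_{11}=\frac{\Delta_1+\Delta_2+\Delta_3-\frac12}{2\Delta_3}.
\label{C}
\end{align}

\paragraph{The gravitino vertex.} Let $\psi$ be a free fermion with $\{\psi_r,\psi_s\}=\delta_{r+s}$ and $\psi_0w^s=w^{1-s}/\sqrt2$. The field $g(z)=\sum g_rz^{-r-3/2}$ is realized as
\begin{equation}
g(z)=i\,\partial\psi(z),\qquad g_r=-i\left(r+\half\right)\psi_r .
\label{gpsi}
\end{equation}
In the R sector $F_g$ is the whole Fock space of $\psi$. In the NS sector it is the subspace $\ker\psi_{1/2}$.

Let $\I$ be the vertex operator of $\psi$, that is, of the chiral Ising model. If one of the inputs is NS we take the even one, with $\I(|0\rangle\otimes u)=u$ or $\I(u\otimes|0\rangle)=e^{xL_{-1}}u$. If both inputs are R we take the odd one, with
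\begin{equation}
\langle0|\I(w^1\otimes w^0)=i\,\langle0|\I(w^0\otimes w^1)=\sqrt2\,x^{-1/8}.
\end{equation}
All of them obey \eqref{Jcond}. Define the even map
\begin{equation}
\Gamma=\begin{cases}\psi_{1/2}\,\I&\text{if both inputs are R,}\\
\I\ \text{restricted to } F_g\otimes F_g&\text{otherwise.}\end{cases}
\label{Gamma}
\end{equation}
It takes values in $F_g$. It obeys the Ward identities of $g$, because $g[\xi]=-i\psi[\xi']$ and $\psi_{1/2}$ anticommutes with every $g_r$. In the first case $\langle0|\psi(z)\I(w^0\otimes w^0)=x^{3/8}/\sqrt{z(z-x)}$, so $\langle0|\Gamma(w^0\otimes w^0)=x^{3/8}$.

\medskip
Let $\Gamma[g(z)]$ be the vertex with an insertion of $g(z)$. Its matrix elements lie in $\Sp$. Appendix \ref{appB} shows that it has a double primitive $\Gamma[\theta(z)]$ with matrix elements in $\Sp$, so that $\theta''=g$. The primitive is unique for an RRN vertex, and unique up to a linear function for an NNN vertex. On each leg expand $\theta=\sum\theta_r\,z^{1/2-r}$, with $z-x$ in place of $z$ on the first leg. On an NS leg define the even operator
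\begin{equation}
\Q[\theta]=\theta_{1/2}\otimes G_{-1/2}+\theta_{-1/2}\otimes G_{1/2},
\end{equation}
where $G_{\pm1/2}$ act on $V$. On an R leg set $\Q=0$.

\begin{lemma}\label{lem2}
All matrix elements of $\Y^p$ are regular at $\hbar=0$. Split $\Y^p=\Y_++\Y_-$ by $P\Y_\pm(P\otimes P)=\pm(-1)^p\Y_\pm$. Then $\Y_+=\Y_0+O(\hbar)$ and $\Y_-=\hbar\Y_1+O(\hbar^2)$, where
\begin{equation}
\Y_0=\T\otimes\Gamma\otimes\V^p,\qquad
\Y_1=\Y_0\left(\Q^{(1)}[\theta]+\Q^{(2)}[\theta]\right)-\Q^{(3)}[\theta]\,\Y_0 .
\label{Y01}
\end{equation}
In $\Y_1$ the coefficients of $\theta$ are inserted into $\Gamma$.
\end{lemma}

The proof is in appendix \ref{appB}.

\section{Conformal blocks in the light asymptotic limit}
\label{sec4}

\subsection{Blocks of any genus}

Remove all R edges from the graph and call the connected pieces \emph{clusters}. A cluster $C$ is \emph{frustrated} if
\begin{equation}
\sum_{v\in C}p_v+\#\{\text{external legs of $C$ carrying $\nu^1$}\}
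\quad\text{is odd.}
\label{frust}
\end{equation}
Let $f$ be the number of frustrated clusters. Denote by $Z_t$, $Z_g$ and $\GG$ the amplitudes obtained by sewing the vertices $\T$, $\Gamma$ and $\V^{p_v}$ along the graph. The operators $J$ act on $F_g$.

\begin{theorem}\label{thm1}
For every graph and every spin structure,
\begin{equation}
\F=\hbar^{f}\left(\F^L+O(\hbar^2)\right).
\label{main}
\end{equation}
If $f=0$, then
\begin{equation}
\F^L=\pm\,Z_t\,Z_g\,\GG,
\label{fact}
\end{equation}
where the sign comes from the ordering of odd factors. In general $\F^L$ is a sum over all ways to choose one vertex in each frustrated cluster. Each term is the amplitude with $\Y_1$ at the chosen vertices and $\Y_0$ at the others.

The power $\hbar^f$ is exact in the following sense. If the weights are generic and no R edge has both ends at the same vertex, then every parity component of $\F^L$ is nonzero.
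\end{theorem}

The proof is in appendix \ref{appC}. The factor $Z_t$ is the large $c$ Virasoro vacuum block of \cite{CCY}. Neither $Z_t$ nor $Z_g$ depends on the weights. The factor $\GG$ is a finite combination, with the coefficients \eqref{C}, of global $sl(2)$ blocks. Their weights are $\Delta+\frac3{16}$ on R edges and $\Delta$ or $\Delta+\frac12$ on NS edges. Such blocks are explicit series by \eqref{sl2}; on the sphere see also \cite{Ros,FMS}.

Suppose that $k$ of the RRN vertices have $p_v=1$. In the customary normalization the block is then of order $c^{(k-f)/2}$. This accounts for the absence of a limit noted in \cite{CWYZ}.

\subsection{Blocks on the sphere}

Put one puncture, the root, at infinity and the others on the real axis. General positions are reached by analytic continuation. After reordering the punctures any channel is a planar binary tree, and the block is a composition of operators $\Y(x_v)$. The state on an edge $e$ sits at the smallest puncture $z_e$ below $e$. Here $Z_t=1$, since $\T(|0\rangle\otimes|0\rangle)=|0\rangle$.

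Let the root be NS. The R edges then form $n$ disjoint lines with endpoints $a_\ell>b_\ell$. Let $a_1$ be the largest endpoint. The amplitudes of $\Gamma$ with an R root are obtained by multiplying by $a_1^{-3/8}$ and sending $a_1\to\infty$. By \eqref{Jcond} every $J$ can be moved along its line to $a_\ell$. So we may assume that there are no insertions of $J$, and that the states are $w^{s_\ell}$ at $a_\ell$ and $w^0$ at $b_\ell$. For $n=0$ we simply have $Z_g=1$, so let $n\ge1$.

Below $x,x'$ run over the $2n$ Ramond punctures. Define
\begin{equation}
y(z)^2=\phi(z)=\prod_{\ell=1}^n(z-a_\ell)(z-b_\ell),\qquad
y_x=\lim_{z\to x}\frac{y(z)}{\sqrt{z-x}}.
\end{equation}
Let $\A_\ell$ be disjoint loops around the segments $[b_\ell,a_\ell]$. Put $\sigma=s$ if $\sum s_\ell\equiv n\pmod2$. Otherwise let $\sigma$ be $s$ with $s_1$ replaced by $1-s_1$. Introduce the linear functionals and the determinant
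\begin{equation}
\Lambda_\ell[\varphi]=(-1)^{\sigma_\ell}\frac{\varphi(a_\ell)}{y_{a_\ell}}
-i\,\frac{\varphi(b_\ell)}{y_{b_\ell}},\qquad
D=\det\big(\Lambda_\ell[z^{k-1}]\big)_{\ell,k=1}^n .
\label{Lambda}
\end{equation}
Let $r_1,\dots,r_n$ be the polynomials of degree less than $n$ with $\Lambda_\ell[r_m]=\delta_{\ell m}$, and set
\begin{equation}
S(z,z')=\frac{y(z')}{y(z)}\left(\frac1{z-z'}-\sum_{\ell=1}^n
r_\ell(z)\,\Lambda_\ell\Big[\frac1{\,\cdot\,-z'}\Big]\right).
\label{S}
\end{equation}
For linear functionals $\mu_1,\dots,\mu_M$ acting on functions of $z$ define
\begin{equation}
[\mu_1,\dots,\mu_M]=\mathcal{N}\prod_{x>x'}(x-x')^{1/8}\,\sqrt D\;\Pf\Omega,\qquad
\Omega_{ij}=(\mu_i\otimes\mu_j)(S)\quad(i<j).
\label{Pf}
\end{equation}
If $M$ is odd, the antisymmetric matrix $\Omega$ is bordered by the row $\Omega_{0j}=\mu_j(r_1/y)$. The number $\mathcal N$ depends neither on the positions nor on the weights, and is fixed by the leading term of the operator product expansion.

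We also need integration paths. Each vertex $v$ corresponds to a pair of pants in the plane. Choose a point $\zeta_v$ in its upper half. If $v$ is an RRN vertex, let $o_v$ be a loop in the pants, based at $\zeta_v$, that goes once around one of the two R legs. Otherwise let $o_v=0$. For an NS edge $e$ leading down from $v$ to $v'$ put
\begin{equation}
\gamma_e=[\zeta_v,\zeta_{v'}]-\half o_v+\half o_{v'},
\end{equation}
where the first path runs through the upper halves of the two pants. At an external end, $\zeta$ is the puncture itself and $o=0$.

\begin{theorem}\label{thm2}
On the sphere, a block with $f=0$ has the limit $\F^L=\pm Z_g\GG$ with
\begin{equation}
Z_g=\Big[\oint_{\A_1}dz,\ \dots,\ \oint_{\A_n}dz\Big].
\label{Zg}
\end{equation}
The entries of this Pfaffian are bilinear in complete hyperelliptic integrals,
\begin{equation}
\Omega_{\ell m}=\oint_{\A_\ell}\frac{dz}{y(z)}\oint_{\A_m}\frac{dz'}{y(z')}\;\Pi(z,z'),
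\label{periods}
\end{equation}
where $\Pi$ is the polynomial
\begin{equation}
\Pi(z,z')=z'\left(\frac{\phi(z)-\phi(z')}{(z-z')^2}-\frac{\phi'(z)+\phi'(z')}{2(z-z')}\right)
-\phi(z')\sum_{k=1}^n r_k(z)\,\Lambda_k\Big[\frac1{\,\cdot\,-z'}\Big].
\end{equation}
For $f>0$, $\F^L$ is obtained by inserting into the product of the gravitino and global amplitudes, for each frustrated cluster $C$, the operator
\begin{equation}
W_C=\sum_{e\subset C}\int_{\gamma_e}d\zeta\;g(\zeta)\otimes
\big(G_{1/2}+(z_e-\zeta)G_{-1/2}\big)_e .
\label{W}
\end{equation}
The bracket acts on the space $V$ of the edge $e$. Each factor $\int_\gamma\zeta^kg(\zeta)\,d\zeta$ adds the functional $\varphi\mapsto i\int_\gamma\zeta^k\varphi'(\zeta)\,d\zeta$ to the list in \eqref{Zg}.
\end{theorem}

The proof is in appendix \ref{appD}. Up to a constant, $Z_g$ depends on the channel only through the pairing of the Ramond punctures. For $n=1$ it equals $(a_1-b_1)^{3/8}$.

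\section{Examples}
\label{sec5}

\subsection{Blocks with four Ramond fields}

Put R fields of weights $\Delta_1,\dots,\Delta_4$ at $\infty,1,q,0$, with an NS module of weight $\Delta$ in the intermediate channel. Let the states at $q$ and $0$ be $w^s$ and $w^0$. Let $p$ and $p'$ be the parities of the vertices containing the points $1$ and $q$ respectively. Set
\begin{gather}
A=\Delta+\Delta_2-\Delta_1,\qquad B=\Delta+\Delta_3-\Delta_4,\qquad
\kappa=(-1)^s\sqrt{1-q},\nonumber\\
I_\kappa=\big(q(1-q)\big)^{-1/8}\sqrt{1-\kappa},\qquad
\F^L\propto q^{\Delta+p'/2-\Delta_3-\Delta_4-3/8}\,I_\kappa\,X_{pp'} .
\end{gather}
Appendix \ref{appE} gives
\begin{align}
X_{pp}&=\big(E(q)+\kappa K(q)\big)\;
\hyp\!\left(A+\tfrac p2,B+\tfrac p2;2\Delta+p;q\right),\label{Xpp}\\
X_{01}&=2\Delta\,\hyp\!\left(A,B+\half;2\Delta;q\right)
-(1+\kappa)A\;\hyp\!\left(A+1,B+\half;2\Delta+1;q\right),\label{X01}\\
X_{10}&=2\Delta(1+\kappa)\,\hyp\!\left(A+\half,B;2\Delta;q\right)
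-qB\;\hyp\!\left(A+\half,B+1;2\Delta+1;q\right).\label{X10}
\end{align}
Here $K$ and $E$ are the complete elliptic integrals with parameter $q$. Substitute $q=\sin^2t$, $\kappa=\pm\cos t$ and $2\Delta=\eta$. Up to constants and the common factor $q^{\Delta-\Delta_3-\Delta_4}$, the four blocks \eqref{Xpp} become the functions $H_\pm^L,\tilde H_\pm^L$ of \cite[(6.4)--(6.7)]{P}. The four frustrated blocks \eqref{X01}, \eqref{X10} become $F_\pm^L,\tilde F_\pm^L$ of \cite[(6.8)--(6.11)]{P}. These eight formulas therefore hold independently of the gauge theory duality.

\subsection{Blocks with two Ramond fields}

Put R fields at $\infty$ and $0$, both in the state $w^0$. Attach NS primaries $\nu^0$ of weights $d_i$ at $z_1>\dots>z_N>0$ directly to the Ramond line. Each vertex is a cluster by itself, and it is frustrated when $p_i=1$. In that case \eqref{Y01} inserts the operator
$\theta(z_i)=\sum_{m\in\mathbb Z}g_m\,z_i^{1/2-m}/(m^2-\frac14)$. Its two point function is
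\begin{equation}
\langle\theta(z)\theta(z')\rangle=\sqrt{zz'}\Big(-2+\sum_{m\ge1}\frac{(z'/z)^m}{m^2-\frac14}\Big)
=-2(z-z')\artanh\sqrt{z'/z}\,.
\end{equation}
Wick's theorem gives, for any $N$,
\begin{equation}
\F^L=\pm\Pf\Big(2(z_i-z_j)\artanh\sqrt{z_j/z_i}\,\Big)_{i<j,\ p_i=p_j=1}\;\GG_{\rm comb}.
\label{comb}
\end{equation}
Here $\GG_{\rm comb}$ is the $sl(2)$ comb block with weights $d_i+p_i/2$ at the points $z_i$ and $\Delta+\frac3{16}$ on the R edges.

Consider the block $\langle R_2(\infty)\Phi_1(1)\Phi_4(q)R_3(0)\rangle$ with two odd vertices. We use the notation of \cite{P}, in which $A=\frac12(\eta-\eta_1+\eta_2)$ and $B=\frac12(\eta-\eta_4+\eta_3)$. After Euler's transformation, \eqref{comb} becomes
\begin{equation}
\F^L\propto\frac{\artanh\sqrt q}{\sqrt q}\;q^{\frac12(\eta-\eta_3-\eta_4)}
(1-q)^{-\frac12(\eta_1-\eta_2-\eta_3+\eta_4-1)}\,\hyp\!\left(A,B;\eta+\half;q\right).
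\label{corr}
\end{equation}
This is \cite[(6.3)]{P}, except that the first factor is absent there.

The instanton sum confirms the extra factor. The partition function $Z^{(0,1)}_{(0,0),(0,0)}$ also receives contributions from pairs of Young diagrams with $Y_2\ne\varnothing$, which were omitted in \cite{P}. Take $Y_1$ empty and $Y_2$ a column of $2m$ boxes. By \cite[(A.2)--(A.5), (B.1)--(B.3)]{P}, only boxes of odd arm length $a$ count, and in the limit each gives
\begin{equation}
\frac{a^2(a+1)^2}{a(a+1)\cdot(a+1)(a+2)}=\frac{a}{a+2}.
\end{equation}
The product over $a=1,3,\dots,2m-1$ is $1/(2m+1)$, which is the coefficient of $q^m$ in $\artanh\sqrt q/\sqrt q$.

\subsection{The Ramond one point block on the torus}

Let an R module of weight $\Delta$ run around the torus. Insert the state $\nu^p$, of weight $d$, through the vertex $\Y^p$, so that $f=0$. The vertices $\T$ and $\Gamma$ act as the identity, and $Z_tZ_g$ is the character of $F$. The global torus block is $q^h(1-q)^{-1}\hyp(d,1-d;2h;\frac{q}{q-1})$; see e.g.\ \cite{AGR}. The trace over even states therefore tends to
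\begin{equation}
\F^L=q^{\Delta}\prod_{m\ge1}\frac{1+q^m}{1-q^m}\;
\hyp\!\Big(d,\,1-d;\,2\Delta+\tfrac38;\,\frac{q}{q-1}\Big).
\label{torus}
\end{equation}

\section*{Summary}

Starting from the Ward identities we have obtained:
\begin{itemize}
\item the light limit of Ramond modules and of all vertex operators, lemmas \ref{lem1} and \ref{lem2};
\item the order in $c$ and the leading coefficient of blocks of any genus, theorem \ref{thm1};
\item closed expressions for all light blocks on the sphere, theorem \ref{thm2};
\item a CFT derivation of the four Ramond blocks of \cite{P}, the corrected mixed block \eqref{corr}, and the explicit formulas \eqref{comb} and \eqref{torus}.
\end{itemize}
The limits hold order by order in the plumbing parameters, and uniformity in these parameters has not been studied. For a general graph with loops $Z_g$ is given as a sewing of the explicit vertices \eqref{Gamma}, which I have not summed in closed form. A recursion in $c$ for Ramond blocks would also require control of the square roots in \eqref{lambda}, and is not claimed here.

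\appendix

\section{Proof of lemma \ref{lem1}}
\label{appA}

\paragraph{The Ramond sector.} On $F_g$ put $\theta_k=g_k/(k^2-\frac14)$, so that $\{\theta_k,g_l\}=\delta_{k+l}$. For $m=0,\pm1$ define
\begin{equation}
L^g_m=\half\sum_{k\in\mathbb Z}\left(\tfrac m2-k\right):\!g_{m+k}\theta_{-k}\!:-\tfrac3{16}\delta_{m,0}.
\end{equation}
For these three values of $m$,
\begin{equation}
[L^g_m,g_l]=\half\Big(\tfrac m2-l-\left(\tfrac{3m}2+l\right)\frac{l^2-\frac14}{(m+l)^2-\frac14}\Big)g_{m+l}
=\left(\tfrac m2-l\right)g_{m+l}.
\end{equation}
Hence $[L^g_1,L^g_{-1}]-2L_0^g$ commutes with all $g_l$. It vanishes on the ground states, because
\begin{equation}
L^g_{-1}w^s=2g_{-1}g_0w^s,\qquad L^g_1L^g_{-1}w^s=3g_0^2w^s=-\tfrac38w^s .
\end{equation}
So the $L^g_m$ form an $sl(2)$ algebra, with ground state weight $-3/16$.

On $F_t$ the algebra $sl(2)$ acts with an invariant vacuum. Thus $F_t\otimes F_g\otimes V$ with $h=\Delta+\frac3{16}$ is a module over the algebra at $\hbar=0$. It is generated by ground states of weight $\Delta$ and has the character of the Verma module. The two modules are therefore isomorphic.

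\paragraph{The NS sector.} The same argument applies, with $F$ the limit of the vacuum module. In both sectors the product form obeys \eqref{form}, which determines the form uniquely. It is nondegenerate by our assumption on the weights.

It remains to treat the first order. Our basis identifies the NS Verma module with the product of the vacuum module and $V$. We claim that
\begin{equation}
t_m=t_m^{\rm vac}\otimes1+\hbar\,(1\otimes L_m)+O(\hbar^2),\qquad
g_r=g_r^{\rm vac}\otimes1+\hbar\,(1\otimes G_r)+O(\hbar^2),
\label{first}
\end{equation}
where the second terms are present only for $m\ge-1$ and $r\ge-\frac12$. Note that $V$ is stable under these $L_m$ and $G_r$.

The creation operators form a subalgebra, so for them \eqref{first} is exact. Any other operator is moved to the right through the monomial. By \eqref{resc}, each commutator is a number plus $\hbar$ times a rescaled generator, exactly as in the vacuum module. The only difference is that an operator which reaches $u\in V$ gives $\hbar L_mu$ or $\hbar G_ru$ instead of zero. If that operator came from a commutator, the term is $O(\hbar^2)$. This proves \eqref{first}.

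Now let $X=\sum_{r\ge3/2}(r^2-\frac14)^{-1}g^{\rm vac}_{-r}\otimes G_r$. It preserves the level and kills $\nu^0$ and $\nu^1$. At $\hbar=0$ we have $[X,g_r]=-1\otimes G_r$ for $r\ge\frac32$, and $X$ commutes with the other oscillators. Conjugation by $e^{\hbar X}$ therefore removes the terms $1\otimes G_r$ with $r\ge\frac32$ from \eqref{first}. The only $P$-odd terms left are those of $g_{\pm1/2}$.

Finally consider the order $\hbar$ part of the form between vectors of opposite $P$. All $t_m$, and all $g_r$ with $|r|\ge\frac32$, now commute with $P$ up to $O(\hbar^2)$. So this part is invariant under the free oscillators, and is determined by its values on $|0\rangle\otimes V$. These values vanish, since two such vectors of opposite $P$ have different levels. \qed

\section{Proof of lemma \ref{lem2}}
\label{appB}

\paragraph{Reduction to the lowest states.} By lemma \ref{lem1} the form and its inverse are regular, so we may study the numbers $(u_3,\Y(u_1\otimes u_2))$. Let $\zeta$ be the local coordinate $z-1$, $z$ or $1/z$ of the leg $i$.
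\begin{itemize}
\item If $u_i=t_{-m}u'$ with $m\ge2$, use \eqref{ward} with the vector field $\hbar\,\zeta^{1-m}\partial_\zeta$. On the other legs only $t_k$ with $k\ge-1$ appear.
\item If $u_i=g_{-r}u'$ with $r\ge1$, use $\hbar\xi$, where $\xi$ behaves as $\zeta^{1/2-r}$ at $i$, is regular at the other NS points and has a square root zero at the other R points. Such a $\xi$ exists. Indeed, in a frame with $i$ at the origin and the other R points at finite $\zeta_j$, the function $\zeta^{1/2-r}\prod_j\sqrt{\zeta-\zeta_j}$ grows at most linearly. The other terms of the identity contain $g_k$ with $k>-r$ on the leg $i$, or with $k\ge-\frac12$ on the other legs.
\item If $u_i=L_{-1}u'$, use the global vector field that vanishes at the other two points.
\end{itemize}
Each step lowers the total level and has regular coefficients. So every matrix element is a combination, with regular coefficients, of the eight elements formed from the states $\nu^j$ and $w^s$.

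\paragraph{The zero modes.} For an RRN vertex let $Y_j$ be any matrix element allowed by parity, with $\nu^j$ on the NS leg and ground states on the R legs. Let $\lambda,\lambda'$ be the parameters \eqref{lambda} of the R legs. Then
\begin{equation}
Y_1=\text{const}\cdot\hbar^{-1}\big(\lambda-(-1)^p\lambda'\big)\,Y_0,
\label{zero}
\end{equation}
with a nonzero constant independent of $\hbar$.

To see this for an NS output, take $\xi=\sqrt{z(z-1)}$. It gives $2\Delta_3Y_1(u)=(-1)^pY_0\big((G_0^{(1)}+iG_0^{(2)})u\big)$. By \eqref{Jcond}, $\Y(w^1\otimes w^0)=i\Y(w^0\otimes w^1)$ and $\Y(w^1\otimes w^1)=-i\Y(w^0\otimes w^0)$, and \eqref{zero} follows. For an R output, \eqref{Jcond} says that the matrix $Y_0$ on the ground states is a multiple of $w^s\mapsto w^s$ for $p=0$, and of $w^s\mapsto w^{1-s}$ for $p=1$. The identity with $\xi=\sqrt z$ or $\sqrt{z-1}$ makes $Y_1$ proportional to $G_0Y_0-(-1)^pY_0G_0$, which again gives \eqref{zero}.

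\paragraph{Uniqueness for the oscillators.} Consider maps between the spaces $F$ that obey the Ward identities of $t$ and $g$ at $\hbar=0$, and also \eqref{Jcond} in the RRN case. By the first two reduction steps such a map is determined by its ground state elements. For an NNN vertex there is one such element. For an RRN vertex \eqref{Jcond} leaves one for each parity. The computation leading to \eqref{zero}, now with $g_{\pm1/2}=0$ and $\lambda=\lambda'$, shows that the odd one vanishes. So the solution space is spanned by $\T\otimes\Gamma$.

The global algebra, which is $sl(2)$ for RRN and $osp(1|2)$ for NNN, acts on this space. A one dimensional representation of it is trivial, so $\T\otimes\Gamma$ obeys the global Ward identities. Uniqueness also shows that the $x$ dependence of \eqref{Gamma} is generated by the $L_0$ of $F_g$, since the ground state elements agree. We record the following consequence.

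\begin{quote}
(U) A map between the spaces $F\otimes V$ that obeys the oscillator Ward identities and \eqref{Jcond} has the form $\T\otimes\Gamma\otimes\mathcal W$. The map $\mathcal W$ between the spaces $V$ has the same parity as the whole map.
\end{quote}

\paragraph{The zeroth order.} Multiply a nonzero solution of \eqref{ward} and \eqref{Jcond} by a power of $\hbar$, so that its eight lowest elements are regular and do not all vanish at $\hbar=0$. Then all its elements are regular. By (U) its limit is $\T\otimes\Gamma\otimes\mathcal W$ with $\mathcal W\ne0$ of parity $p$. The global Ward identities force $\mathcal W$ to be a multiple of $\V^p$. In particular the element used to normalize $\Y^p$ has a nonzero limit. Dividing by it gives $\Y^p=\Y_0+O(\hbar)$.

\paragraph{The primitive.} The differentials $\Gamma[g(z)]\,dz$ and $z\,\Gamma[g(z)]\,dz$ have no residues at NS points, since $g_{\pm1/2}=0$ there. In the RRN case they are odd differentials on the double cover branched at the two R points, so they have no residues at these points either. The cover has genus zero. In both cases the differentials therefore have primitives $u_0,u_1\in\Sp$, and $\Gamma[\theta]=zu_0-u_1$ is a double primitive. For an RRN vertex it is unique, since $\Sp$ then contains no linear functions.

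The oscillator algebra gives $[g[\xi],\Gamma[g(z)]\}=\xi''(z)\,\Gamma$. Integrating twice,
\begin{equation}
[g[\xi],\Gamma[\theta(z)]\}=\xi(z)\,\Gamma .
\label{gold}
\end{equation}
For an NNN vertex this holds up to a linear function of $z$. Linear functions drop out of \eqref{Y01}, because $\V^p$ is then $osp(1|2)$ invariant.

\paragraph{The first order.} Write $\Y_-=\hbar\,\mathcal U+O(\hbar^2)$. Let $G^V[\xi]$ be the part of $G[\xi]$ containing $G_{\pm1/2}$, acting on the spaces $V$ of the NS legs. By lemma \ref{lem1}, the $P$-odd part of \eqref{ward} at order $\hbar$ reads
\begin{equation}
[t[\upsilon],\mathcal U\}=0,\qquad
[g[\xi],\mathcal U\}=-\,\T\otimes\Gamma\otimes[G^V[\xi],\V^p\}.
\label{inh}
\end{equation}
Written out, the operator in \eqref{Y01} is
\begin{equation}
\Y_1=-\,\T\otimes\sum_{i\in{\rm NS}}\ \sum_{r=\pm1/2}\Gamma[\theta^{(i)}_{-r}]\otimes[G_r^{(i)},\V^p\},
\end{equation}
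where $G^{(i)}_r$ acts on the leg $i$ only. By \eqref{gold} it solves \eqref{inh}. Both $\mathcal U$ and $\Y_1$ obey \eqref{Jcond}, since $J$ commutes with $P$ and anticommutes with $g$. Both have parity $p$. By (U), $\mathcal U-\Y_1=\T\otimes\Gamma\otimes\mathcal W$ with $\mathcal W$ of parity $p$. But both maps have parity $p+1$ with respect to $P$. Hence $\mathcal W=0$. \qed

\section{Proof of theorem \ref{thm1}}
\label{appC}

\paragraph{The leading term.} Each coefficient of $\F$ is a finite sum of products of matrix elements of vertices, forms and inverse forms. All of them are regular. Resolve every NS half-edge into eigenspaces of $P$. Suppose that all vertices of a cluster contribute $\Y_+$ and all its edges conserve $P$. Adding the parities over the cluster then shows that the number in \eqref{frust} is even.

A frustrated cluster must therefore contain a factor $\Y_-=O(\hbar)$, or an edge that changes $P$, which is $O(\hbar^2)$. So $\F=O(\hbar^f)$. At order $\hbar^f$ each frustrated cluster contains exactly one $\Y_1$, and everything else is evaluated at $\hbar=0$. For $f=0$ all vertices and edges are tensor products of three factors, and this gives \eqref{fact}.

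\paragraph{The error term.} By \eqref{lambda}, the R modules for $\hbar$ and $-\hbar$ are identified by $w^0\to w^0$, $w^1\to-w^1$. This changes the sign of $J$ and preserves \eqref{form}, \eqref{Jcond} and \eqref{norm}. Hence $\F(-\hbar)=(-1)^m\F(\hbar)$, where $m$ counts the external states $w^1$ and the insertions of $J$. If $\F\ne0$, conservation of the total fermion parity gives $m\equiv f\pmod 2$. This proves \eqref{main}.

\paragraph{The power is exact.} Fix a parity component and keep only the ground states on all R edges. This part of the block is a product over clusters, so it is enough to find a nonzero coefficient for each cluster.

In a frustrated cluster, conservation of parity requires an RRN vertex $v$ whose two ground states have opposite parities. Keep only the lowest state $\nu^{1-p_v}$ on its NS edge. By \eqref{norm} and \eqref{zero}, the vertex gives a nonzero multiple of $\hbar/(\lambda+\lambda')$ if $p_v=1$, and of $(\lambda-\lambda')/\hbar$ if $p_v=0$. Both are exactly of order $\hbar$ when the two R weights differ. The rest of the cluster has one new external leg and is not frustrated.

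In a cluster that is not frustrated, one can assign values of $P$ to the edges so that they match all the $p_v$ and the external states. This holds because the cluster is connected and the sum \eqref{frust} is even. The parity of the state in $F$ on each edge is then fixed. Choose an assignment for which the set of edges with an odd state in $F$ is minimal under inclusion. On every edge take the lowest state with these parities, namely $|0\rangle$ or $g_{-3/2}|0\rangle$ times $\nu^0$ or $\nu^1$.

Any other term with the same powers of the $q_e$ has the vacuum of $F$ outside that set. By minimality it has the same assignment, and hence the same states. So the coefficient is a single product. Its factors are nonzero norms, the numbers \eqref{C}, two point functions of $g$, and ground state elements of $\Gamma$ with at most one $g_{-3/2}$. The element with one $g_{-3/2}$ is a nonzero multiple of $\lambda$. For generic weights none of these factors vanishes. \qed

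\section{The calculation of the gravitino amplitudes on the sphere}
\label{appD}

\paragraph{Reduction to the Ising model.} Every Ramond line has exactly one vertex with two R inputs. By \eqref{Gamma}, the composition of the maps $\Gamma$ is the Ising block with $\psi_{1/2}=\oint\psi\,dz/2\pi i$ inserted on the output of each such vertex. Ising blocks are expansions of algebraic functions \cite{AS}, and converge when the scales $x_v$ are well separated.

The contour belonging to the line $\ell$ surrounds a whole subtree. It is homologous to $\A_\ell$ plus loops $\A_m$ of lines lower in the tree. Closed contour integrals of $\psi$ anticommute and square to zero, so this triangular change of contours does not affect their product. Thus
\begin{equation}
Z_g=\pm\Big\langle\prod_{\ell=1}^n\oint_{\A_\ell}\frac{dz}{2\pi i}\,\psi(z)\Big\rangle_s ,
\end{equation}
where $\langle\ \rangle_s$ is the Ising block on the given ground states. Insertions of $g$ become insertions of $i\partial\psi$. They can cross the contours $\A_\ell$ freely.

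There are $n$ odd vertices, so a correlator with $M$ fermions requires $\sum s_\ell+M\equiv n\pmod2$. For even $M$ we have $\sigma=s$. For odd $M$ we write $w^{s_1}=\sqrt2\,\psi_0w^{\sigma_1}$ and count $\psi_0$ at $a_1$ as one more fermion. From now on the ground states are labelled by $\sigma$.

\paragraph{Wick's theorem.} Let $I$ be the block without fermions. It is not identically zero, since its leading term is a product of nonzero matrix elements between the states $|0\rangle$, $\psi_{-1/2}|0\rangle$ and $w^s$.

Apply \eqref{Jcond} along the line $\ell$. It shows that any correlator vanishes when $J^{a_\ell}-iJ^{b_\ell}$ acts on the ground states. On these states that operator is proportional to
\begin{equation}
\beta_\ell=(-1)^{\sigma_\ell}\psi_0^{a_\ell}-i\psi_0^{b_\ell}=\sum_x c_{\ell x}\psi_0^x .
\end{equation}
Near a Ramond puncture $\psi(z)\approx\psi_0^x(z-x)^{-1/2}$. Hence $y(z)\langle\psi(z)\psi(z_2)\cdots\psi(z_M)\rangle$ is a rational function of $z$ that is annihilated by every $\Lambda_\ell$. It has simple poles at the $z_j$ and is $O(z^{n-1})$ at infinity.

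Next, $R_x(z)=y(z)\langle\psi(z)\psi_0^x\rangle/I$ is a polynomial of degree less than $n$, and $\Lambda_\ell[R_x]=\{\beta_\ell,\psi_0^x\}=c_{\ell x}$. The matrix $c_{\ell x}$ has rank $n$. It follows that $D\ne0$ and $R_x=\sum_\ell c_{\ell x}r_\ell$. In particular $R_{a_1}=\pm r_1$, which gives the border of $\Omega$.

Since $D\ne0$, a correlator is determined by its poles. For two fermions this gives $I\,S(z,z')$ with $S$ as in \eqref{S}. In general it gives Wick's recursion, so the correlator is $I\Pf S(z_i,z_j)$.

\paragraph{The prefactor.} Put $\Sigma=\sum_{x'\ne x}(x-x')^{-1}$. From $\psi_0^2=\frac12$ we have $R_x(x)=y_x/2$. On a ground state of the free fermion $L_{-1}=\frac12\psi_{-1}\psi_0$. Taking the coefficient of $(z-x)^{1/2}$ in $R_x(z)/y(z)$ we get
\begin{equation}
\partial_x\log I=\frac{R_x'(x)}{2y_x}-\frac\Sigma8 .
\end{equation}
On the other hand,
\begin{equation}
\partial_x\log D=\sum_\ell(\partial_x\Lambda_\ell)[r_\ell]
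=\frac{R_x'(x)}{y_x}-\frac{R_x(x)}{2y_x}\,\Sigma
-\sum_{x'\ne x}\frac{R_{x'}(x')}{2(x-x')\,y_{x'}}
=\frac{R_x'(x)}{y_x}-\frac\Sigma2 .
\end{equation}
So $\partial_x\log I=\frac12\partial_x\log D+\frac18\Sigma$, and $I\propto\prod_{x>x'}(x-x')^{1/8}\sqrt D$. This shows that the Ising correlators are given by \eqref{Pf}, and proves \eqref{Zg}.

\paragraph{Periods.} Direct differentiation gives the classical identity
\begin{equation}
\partial_{z'}\frac{y(z')}{(z-z')y(z)}-\partial_z\frac{y(z)}{(z'-z)y(z')}
=\frac1{y(z)y(z')}\left(\frac{\phi'(z)+\phi'(z')}{2(z-z')}-\frac{\phi(z)-\phi(z')}{(z-z')^2}\right).
\end{equation}
The bracket is regular at $z=z'$, so it is a polynomial. In the first term of \eqref{S} integrate by parts, $\oint u\,dz'=-\oint z'\,\partial_{z'}u\,dz'$, and use this identity. The total derivative in $z$ drops out. The remaining terms of \eqref{S} are already polynomials divided by $y(z)y(z')$. This proves \eqref{periods}.

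\paragraph{Frustrated clusters.} Sum \eqref{Y01} over the vertices of a cluster. An NS edge leading down from $v$ to $v'$ receives the insertion $\Q[\theta_v-\theta_{v'}]$, where $\theta_v$ is the primitive at $v$. On an external leg only one of the two terms is present. Inside the pants of $v$,
\begin{equation}
\theta_v(z)=\Big(\int_{\zeta_v}^z-\half\int_{o_v}\Big)(z-\zeta)\,g(\zeta)\,d\zeta .
\end{equation}
For an NNN vertex this is an allowed choice of primitive. For an RRN vertex $\theta_v$ changes sign along $o_v$. The integral over $o_v$ then equals $-2\theta_v(\zeta_v)-2(z-\zeta_v)\theta_v'(\zeta_v)$, and the formula is Taylor's formula with integral remainder.

So $\theta_v-\theta_{v'}=\int_{\gamma_e}(z-\zeta)g(\zeta)\,d\zeta$. Expanding this linear function at $z_e$ gives \eqref{W}. At an external NS puncture $z_i$ the field $g$ is regular, and $\int_{z_i}^z(z-\zeta)g\,d\zeta=O((z-z_i)^2)$ does not contribute to $\Q$. At the root $g=O(\zeta^{-3})$, and $\int_\infty^z(z-\zeta)g\,d\zeta=O(1/z)$ does not contribute either. Hence \eqref{W} covers the external legs as well. Paths of different clusters lie in different pants, so the integrands are never singular. \qed

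\section{The calculation of the blocks with four Ramond fields}
\label{appE}

We work directly with an R root and put $y=\sqrt{z(z-q)(1-z)}$. Then $y_q=\sqrt{q(1-q)}$ and $y_0=i\sqrt q$. Let $\A$ surround $[0,q]$. The Ising block without fermions exchanges states of parity $1+s$, so it is proportional to $I_\kappa$ \cite{BPZ}.

\paragraph{The case $p=p'$.} The function $\varphi(z)=y(z)\langle\psi(z)\rangle$ is linear. Its leading coefficient is given by $\psi_0$ at infinity, so it is proportional to $I_\kappa$. The condition $\Lambda[\varphi]=0$ for the pair $(q,0)$ reads $\varphi(q)=\kappa\varphi(0)$. Hence $\varphi\propto I_\kappa(1+\kappa-z)$ and
\begin{equation}
Z_g\propto I_\kappa\oint_{\A}\frac{dz}{2\pi i}\,\frac{1+\kappa-z}{y(z)}
=\frac2\pi\,I_\kappa\,\big(E(q)+\kappa K(q)\big).
\end{equation}
Multiplying by the global block obtained from \eqref{sl2} gives \eqref{Xpp}.

\paragraph{The case $p\ne p'$.} We need the linear function $\Theta(z)=\langle\theta_v(z)-\theta_{v'}(z)\rangle$. In each pair of pants $\theta'=i\psi$, by uniqueness of the primitive. The two expressions differ by moving $\psi(z)$ across $\A$. Since $\{\psi(z),\psi_{1/2}\}=1$, the slope of $\Theta$ is proportional to $I_\kappa$.

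The function equal to $\langle\theta_{v'}\rangle/y$ inside $\A$ and to $\langle\theta_v\rangle/y$ outside is holomorphic away from $\A$ and vanishes at infinity. So it is the Cauchy integral of its jump $\Theta/y$. The zero mode condition at the pair $(q,0)$ becomes
\begin{equation}
0=\oint_{\A}\frac{\Theta(z)}{y(z)}\Big(\frac{\kappa}{z-q}+\frac1z\Big)dz
=(1+\kappa)\oint_{\A}\frac{\Theta(z)\,(z-1+\kappa)}{z(z-q)\,y(z)}\,dz .
\end{equation}
It holds for $\Theta=z-1-\kappa$, because
\begin{equation}
\frac{(z-1)^2-\kappa^2}{z(z-q)\,y(z)}=2\,\frac{d}{dz}\sqrt{\frac{1-z}{z(z-q)}}\,.
\end{equation}
It fails for $\Theta=1$. Indeed, as $q\to0$ the last integral then tends to $\pi i$ for $s=0$ and to $-\pi i/2$ for $s=1$. Therefore $\Theta\propto I_\kappa(z-1-\kappa)$, and the operator inserted in the global block is $G_{1/2}-(1+\kappa)G_{-1/2}$. Finally,
\begin{align}
G_{-1/2}L_{-1}^k\nu^1&=L_{-1}^{k+1}\nu^0, & G_{1/2}L_{-1}^k\nu^1&=(2\Delta+k)L_{-1}^k\nu^0,\nonumber\\
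G_{-1/2}L_{-1}^k\nu^0&=L_{-1}^{k}\nu^1, & G_{1/2}L_{-1}^k\nu^0&=k\,L_{-1}^{k-1}\nu^1 .
\end{align}
The upper vertex maps $L_{-1}^k\nu^p$ to $(A+\frac p2)_k$. Summing with the coefficients \eqref{sl2} of the lower vertex gives \eqref{X01} and \eqref{X10}.

\end{document}
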